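\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\Lp{\textup{L}}
\def\ov{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The variational nonlinear Hausdorff--Young inequality]{A short proof of the discrete variational nonlinear Hausdorff--Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oliveira e Silva's variational Hausdorff--Young inequality for the discrete nonlinear Fourier transform on $\text{SU}(1,1)$, in the full range $1\leq p<2$, $r>p$. The linear part of each partial product and the logarithm of the remainder are combined into one quantity, which is bounded by a single induction. The only outside input is the classical Hausdorff--Young inequality.
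\end{abstract}

\maketitle

\section{Introduction}

Oliveira e Silva \cite{OS} proved a variational Hausdorff--Young inequality for the nonlinear Fourier transform of sequences, following the continuous result of Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW}. The purpose of this note is to give a much shorter proof of his theorem, restated as Theorem \ref{main} below. We begin by recalling the objects involved.

\subsection{The group and its metric}
The group $\text{SU}(1,1)$ consists of the complex matrices $\left(\begin{smallmatrix}a&b\\ \ov b&\ov a\end{smallmatrix}\right)$ with $|a|^2-|b|^2=1$. We write $\|\cdot\|$ for the operator norm on $\C^2$ and $I$ for the identity matrix. As in \cite{OS}, distances in the group are measured by
$$d(X,Y)=\log\big(1+\|X^{-1}Y-I\|\big).$$

\subsection{The nonlinear Fourier transform}
Let $\D$ be the open unit disc, and give the unit circle $\T$ its normalized Lebesgue measure. To a sequence $F:\Z\to\D$ and a point $z\in\T$ we attach the matrices
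$$T_n(z)=(1-|F_n|^2)^{-\frac12}\big(I+S_n(z)\big),\qquad
S_n(z)=\begin{pmatrix}0&F_nz^n\\ \ov{F_n}z^{-n}&0\end{pmatrix}.$$
Each $T_n(z)$ lies in $\text{SU}(1,1)$. Products of these matrices are always ordered with $n$ increasing from left to right. If $F$ has finite support, its nonlinear Fourier transform is the first row $(a,b)$ of $\prod_{n\in\Z}T_n$. The work of Christ and Kiselev \cite{CK,CK2}, presented for sequences by Tao and Thiele \cite{TT}, yields
\begin{equation}\label{NLHY}
\Big\|\sqrt{\log|a|}\Big\|_{\Lp^{p'}(\T)}\leq C_p\Big\|\sqrt{|\log(1-|F_n|^2)|}\Big\|_{\ell^p(\Z)},\qquad 1\leq p<2,
\end{equation}
where $p'$ is the exponent conjugate to $p$. A recent preprint of Suragan \cite{Su} obtains \eqref{NLHY} with the sharp constant. That estimate concerns the modulus of $a$ for the full product, and does not address the variation of the partial products. Neither result is used below.

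\subsection{Main result}
The partial products $\gamma_N(z)=\prod_{n\leq N}T_n(z)$ form a discrete curve $\gamma=\gamma[F]$ in the group. Its $r$-variation is
$$\V_r(\gamma)(z)=\sup_k\sup_{N_0<\dots<N_k}\Big(\sum_{j=1}^k d\big(\gamma_{N_{j-1}}(z),\gamma_{N_j}(z)\big)^r\Big)^{\frac1r},$$
with the usual modification if $r=\infty$. This expression involves only the finite products $\gamma_M^{-1}\gamma_N=\prod_{M<n\leq N}T_n$, and we use them to define $\V_r(\gamma)$ for an arbitrary sequence $F$. For $F\in\ell^p$ with $p<2$, the product $\gamma_N$ itself converges almost everywhere, as we check in \S\ref{sec:proof}. Set
$$\lambda_n=\log\Big(\frac{1+|F_n|}{1-|F_n|}\Big).$$

\begin{theorem}[{\cite[Theorem 1.1]{OS}}]\label{main}
Suppose that $1\leq p<2$ and $r>p$. Put $s=r$ if $r<2$, and $s=\frac{p+2}2$ otherwise. For $F\in\ell^p(\Z,\D)$, let $\mathbb S=\{z\in\T:\V_s(\gamma[F])(z)\leq1\}$. Then
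\begin{equation}\label{mainineq}
\|\V_r(\gamma[F])\|_{\Lp^{p'}(\mathbb S)}
+\|\V_r(\gamma[F])\|^{\frac1r}_{\Lp^{\frac{p'}r}(\T\setminus\mathbb S)}
\leq C_{p,r}\|\lambda\|_{\ell^p(\Z)},
\end{equation}
with a finite constant that depends on $p$ and $r$ alone.
\end{theorem}

\noindent The second term equals the $\Lp^{p'}(\T\setminus\mathbb S)$ norm of $\V_r(\gamma)^{1/r}$, and we read it in this way when $r=\infty$. We add three comments.
\begin{itemize}
\item The proof gives slightly more. For all $1\leq p<s\leq2$,
\begin{equation}\label{strong}
\big\|\V_s(\gamma)\wedge\V_s(\gamma)^{\frac1s}\big\|_{\Lp^{p'}(\T)}\leq C_{p,s}\big\|\lambda_n\wedge\lambda_n^{\frac1s}\big\|_{\ell^p(\Z)}.
\end{equation}
Here the value $s=2$ is allowed, and large $\lambda_n$ cost less than in \eqref{mainineq}.
\item Our constant is explicit, but it grows exponentially in $(s-p)^{-1}$. We have made no attempt to optimize it.
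\item The exponents cannot be relaxed. The condition $r>p$ is necessary when $p>1$, see \cite[\S3]{OS}. At $p=2$, Denisov \cite{De} has constructed a square-summable sequence whose partial products diverge at every point of $\T$.
\end{itemize}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{OS}. Following Lyons \cite{Ly} and \cite[Appendix C]{OSTTW}, it compares the variation of $\gamma$, at each $z$, with that of the linear partial sums. The comparison is first proved for curves of small variation, by an induction on scales for the matrix logarithm. It is then extended to all curves by treating large and small jumps separately, and a converse comparison is derived. A second argument proves a variational Menshov--Paley--Zygmund theorem for the linear sums.

We prove neither of the two comparisons, and we need no separate linear variational theorem. Instead we put the logarithm of the nonlinear remainder inside the variation. In \S\ref{sec:var} we show that the resulting quantity $Q$ obeys a subdivision inequality, with no smallness hypothesis and with a constant independent of the number of pieces. In \S\ref{sec:MPZ} we cut into many pieces of small $\ell^p$ mass, which absorbs this constant, and so bound $Q$ by one induction. The theorem is read off in \S\ref{sec:proof}.

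Several ingredients are borrowed. Cutting according to $\ell^p$ mass is the idea of Christ and Kiselev \cite{CK2}. Its use to bootstrap a linear variational bound appears in \cite[Lemma B.1]{OSTTW}. The induction on the length of an interval, with the dividing points set aside, is modelled on Kova\v c \cite[Lemma 5]{Ko}, who follows Tao. Step 2 in \S\ref{sec:var} is the familiar separation of long and short variations, see \cite{JSW}. The principle that quadratic errors are summable below the exponent $2$ goes back to Young \cite{Y}, and inductive bounds for such remainders are used by Davie \cite{Da} and in \cite{OSTTW,OS}. Our contribution is the choice of $Q$ and the global inequality \eqref{product}, which let one induction do all the work.

\medskip
\noindent{\bf Notation.} We write $u\wedge v=\min\{u,v\}$. An \emph{interval} is a finite, possibly empty, set of consecutive integers. Empty sums are $0$ and empty products are $I$. The variable $z$ is usually suppressed.

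\section{Variational estimates}\label{sec:var}

Fix $1<s\leq2$ and a sequence $F:\Z\to\D$. Everything in this section holds at each point $z\in\T$. For an interval $J$, let $G_J=\prod_{n\in J}T_n$ and $S_J=\sum_{n\in J}S_n$. We measure the linear part of $G_J$ and the remainder by
$$x_J=\|S_J\|=\Big|\sum_{n\in J}F_nz^n\Big|,\qquad y_J=\log\big(1+\|G_J-I-S_J\|\big).$$
The triangle inequality gives
\begin{equation}\label{dist}
1+\|G_J-I\|\leq x_J+e^{y_J}\leq e^{x_J+y_J}.
\end{equation}
For an interval $A$, define
$$Q(A)=\max_{\mathcal P}\sum_{J\in\mathcal P}\big(x_J^s+y_J\big),$$
where $\mathcal P$ runs over the families of pairwise disjoint subintervals of $A$.

\begin{proposition}\label{subdivision}
If an interval $A$ is partitioned into consecutive intervals $A_1,\dots,A_m$, then
$$Q(A)\leq6\sum_{i=1}^mQ(A_i)+6\Big(\sum_{i=1}^mx_{A_i}\Big)^s.$$
\end{proposition}

\begin{proof}
Given an interval $J\subset A$, write $J_i=J\cap A_i$, $x=\sum_ix_{J_i}$ and $y=\sum_iy_{J_i}$.

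\medskip
\noindent{\it Step 1. We have}
\begin{equation}\label{product}
x_J^s+y_J\leq2(x^s+y).
\end{equation}
Let $X_i=G_{J_i}-I$. Expanding $G_J=(I+X_1)\cdots(I+X_m)$ gives
$$G_J-I-S_J=\sum_i(X_i-S_{J_i})+\sum_{k\geq2}\ \sum_{i_1<\dots<i_k}X_{i_1}\cdots X_{i_k}.$$
Put $a_i=x_{J_i}+e^{y_{J_i}}-1$, so that $\|X_i\|\leq a_i$ and $\|X_i-S_{J_i}\|=a_i-x_{J_i}$. Taking norms and using \eqref{dist}, we find
$$e^{y_J}\leq1+\sum_i(a_i-x_{J_i})+\Big(\prod_i(1+a_i)-1-\sum_ia_i\Big)=\prod_i(1+a_i)-x\leq e^{x+y}-x.$$
Thus $y_J\leq h(y)$, where $h(v)=\log(e^{x+v}-x)$. Since $xe^{-x}\leq\frac12$, we have $h'(v)=(1-xe^{-x-v})^{-1}\leq2$ for $v\geq0$. Moreover $h(0)\leq x^s$. Indeed, $h(0)\leq x\leq x^s$ if $x\geq1$, while $h(0)\leq\log(1+x^2)\leq x^2\leq x^s$ if $x\leq1$. Hence $y_J\leq x^s+2y$. As $x_J\leq x$, this proves \eqref{product}.

\medskip
\noindent{\it Step 2. Summation in $J$.}
Let $u_J=\sum_{i:A_i\subset J}x_{A_i}$. The interval $J$ meets at most two of the $A_i$ without containing them. So $x$ is the sum of $u_J$ and at most two further terms $x_{J_i}$, and convexity gives $x^s\leq3\big(u_J^s+\sum_ix_{J_i}^s\big)$. By \eqref{product},
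$$x_J^s+y_J\leq6\sum_i\big(x_{J\cap A_i}^s+y_{J\cap A_i}\big)+6u_J^s.$$
Now sum over a disjoint family $\mathcal P$ of subintervals of $A$. For each $i$, the intervals $J\cap A_i$ are disjoint subintervals of $A_i$, so the first terms contribute at most $6\sum_iQ(A_i)$. Each nonempty $A_i$ lies in at most one $J\in\mathcal P$, so $\sum_Ju_J^s\leq(\sum_Ju_J)^s\leq(\sum_ix_{A_i})^s$. The proposition follows.
\end{proof}

We also need the size of $Q$ on a single point. Let $w_n=\lambda_n\wedge\lambda_n^{1/s}$.

\begin{lemma}\label{point}
For every $n\in\Z$, we have $|F_n|^s\leq Q(\{n\})\leq w_n^s$.
\end{lemma}

\begin{proof}
The first inequality holds because $x_{\{n\}}=|F_n|$. Put $t=\lambda_n/2$. Then $|F_n|=\tanh t\leq1\wedge t$, so $x_{\{n\}}^s\leq t\wedge t^s$. Also $T_n-I-S_n=(\cosh t-1)(I+S_n)$ and $\|I+S_n\|\leq2$, so
$$e^{y_{\{n\}}}\leq2\cosh t-1\leq e^t\wedge e^{t^2},$$
where the bound by $e^{t^2}$ follows by comparing power series. Hence $y_{\{n\}}\leq t\wedge t^2\leq t\wedge t^s$. Adding, we get $Q(\{n\})\leq2(t\wedge t^s)\leq\lambda_n\wedge\lambda_n^s=w_n^s$.
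\end{proof}

\section{A nonlinear Menshov--Paley--Zygmund theorem}\label{sec:MPZ}

We now integrate in $z$. Let $1\leq p<s\leq2$, and define the \emph{mass} of an interval by $\mu(A)=\sum_{n\in A}w_n^p$. The classical Hausdorff--Young inequality \cite[Chapter XII, \S2]{Z} states that $\|\sum_nc_nz^n\|_{\Lp^{p'}(\T)}\leq\|c\|_{\ell^p(\Z)}$ for $1\leq p\leq2$ and every finitely supported sequence $c$. Since $|F_n|\leq w_n$ by Lemma \ref{point}, it gives
\begin{equation}\label{HY}
\|x_A\|_{\Lp^{p'}(\T)}\leq\mu(A)^{\frac1p}
\end{equation}
for every interval $A$. Because $s>p$, we can fix an integer $L\geq2$ with $6L^{1-s/p}\leq\frac12$. Set $K=60L^2$.

\begin{proposition}\label{MPZ}
For every interval $A$,
$$\|Q(A)\|_{\Lp^{p'/s}(\T)}\leq K\mu(A)^{\frac sp}.$$
\end{proposition}

\begin{proof}
We induct on the number of elements of $A$. Write $\mu=\mu(A)$. If $\mu=0$, which includes the case of empty $A$, then $F$ vanishes on $A$ and $Q(A)=0$. So assume that $\mu>0$.

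Let $B_1$ be the longest initial segment of $A$, possibly empty, of mass at most $\mu/L$. If $B_1$ does not exhaust $A$, let $n_1$ be the next point, and repeat with the rest of $A$ and the same threshold $\mu/L$. This produces a partition
$$A=B_1\cup\{n_1\}\cup B_2\cup\dots\cup\{n_{k-1}\}\cup B_k,\qquad\mu(B_i)\leq\mu/L.$$
The disjoint sets $B_i\cup\{n_i\}$, $i<k$, each have mass greater than $\mu/L$, so $k\leq L$. Each $B_i$ is a proper subset of $A$, so the induction hypothesis applies to it.

Apply Proposition \ref{subdivision} to this partition, and take norms in $\Lp^{p'/s}(\T)$. The triangle inequality is available since $p'>2\geq s$. We bound $Q(B_i)$ by the induction hypothesis, and $Q(\{n_i\})\leq w_{n_i}^s\leq\mu^{s/p}$ by Lemma \ref{point}. There are fewer than $2L$ pieces, and by \eqref{HY} the linear part of each has $\Lp^{p'}$ norm at most $\mu^{1/p}$. Therefore
\begin{align*}
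\|Q(A)\|_{\Lp^{p'/s}(\T)}
&\leq6LK\Big(\frac\mu L\Big)^{\frac sp}+6L\mu^{\frac sp}+6\big(2L\mu^{\frac1p}\big)^s\\
&\leq\Big(\frac K2+6L+24L^2\Big)\mu^{\frac sp}\leq K\mu^{\frac sp}.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to bound the variation of $\gamma$ in terms of $Q$.

\begin{proof}[Proof of \eqref{strong} and Theorem \ref{main}]
Let $1\leq p<s\leq2$ and $F\in\ell^p(\Z,\D)$, and abbreviate $\V_s=\V_s(\gamma[F])$. The functions $Q([-N,N]\cap\Z)$ increase with $N$ to a limit $Q$. By Proposition \ref{MPZ} and monotone convergence,
\begin{equation}\label{global}
\|Q^{\frac1s}\|_{\Lp^{p'}(\T)}\leq K^{\frac1s}\|w\|_{\ell^p(\Z)}.
\end{equation}
Given $N_0<\dots<N_k$, let $J_j=(N_{j-1},N_j]\cap\Z$. By \eqref{dist}, we have $d(\gamma_{N_{j-1}},\gamma_{N_j})\leq x_{J_j}+y_{J_j}$. The $\ell^s$ norm in $j$ of the right-hand side is at most $(\sum_jx_{J_j}^s)^{1/s}+\sum_jy_{J_j}$. Hence
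$$\V_s\leq Q^{\frac1s}+Q.$$
It follows that $\V_s\leq2Q^{1/s}$ where $Q\leq1$, and $\V_s^{1/s}\leq2Q^{1/s}$ where $Q>1$. Thus $\V_s\wedge\V_s^{1/s}\leq2Q^{1/s}$ everywhere, and \eqref{global} yields \eqref{strong} with $C_{p,s}=2K^{1/s}$.

Now take $p$, $r$, $s$ and $\mathbb S$ as in Theorem \ref{main}. Then $p<s<2$ and $s\leq r$, so $\V_r\leq\V_s$. Consequently,
\begin{alignat*}{2}
\V_r&\leq\V_s=\V_s\wedge\V_s^{\frac1s}&\qquad&\text{on }\mathbb S,\\
\V_r^{\frac1r}&\leq\V_s^{\frac1r}\leq\V_s^{\frac1s}=\V_s\wedge\V_s^{\frac1s}&&\text{on }\T\setminus\mathbb S.
\end{alignat*}
So each term on the left of \eqref{mainineq} is bounded by the left-hand side of \eqref{strong}. Since $w_n\leq\lambda_n$, inequality \eqref{mainineq} holds with $C_{p,r}=4K^{1/s}$.

Finally, we check that the products $\gamma_N$ converge. Since $F_n\to0$, we have $\lambda\in\ell^p$, so $\V_s$ is finite almost everywhere. At a point where it is finite, $\|G_J\|\leq e^{\V_s}$ for every interval $J$. Moreover $G_{(M',M]}\to I$ as $M'<M\to-\infty$, for otherwise infinitely many disjoint intervals would each contribute a fixed positive amount to the variation. Thus
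$$\|G_{(M',N]}-G_{(M,N]}\|\leq e^{\V_s}\|G_{(M',M]}-I\|\to0.$$
Hence $\gamma_N=\lim_{M\to-\infty}G_{(M,N]}$ exists in $\text{SU}(1,1)$ and satisfies $\gamma_M^{-1}\gamma_N=G_{(M,N]}$, in agreement with our definition of $\V_r(\gamma)$.
\end{proof}

\end{document}
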